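\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathcal{R}}

\title[Refined reverse isoperimetric inequalities]{Failure of the refined reverse\\ isoperimetric inequalities under\\ the dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57; Secondary 53C50}
\keywords{Anti-de Sitter black hole; Thermodynamic volume}

\begin{document}
\maketitle

\begin{abstract}
Amo, Frassino and Hennigar have conjectured that the Kerr--anti-de Sitter black holes maximize the horizon area for given mass, angular momenta and thermodynamic volume.
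We disprove this conjecture, and its intermediate versions, in every dimension at least four.
Our counterexamples satisfy the dominant and the strong energy conditions.
In odd dimensions we also find counterexamples that solve an Einstein-sigma model exactly, and we characterize them by a rigidity theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns upper bounds for the horizon area of stationary, asymptotically anti-de Sitter (AdS) black holes.
We show that rotation need not lower the area that is available at a given thermodynamic volume.

Let $D\geq 4$ be the spacetime dimension.
We put $d:=D-2$, and write $\sigma_d$ for the volume of the unit sphere $S^d$.
Besides its mass $M$, angular momenta $J_i$ and horizon area $A$, such a black hole has a \textit{thermodynamic volume} $V$ (\cite{KRT}, \cite{CGKP}).
Its \textit{isoperimetric ratio} is
\begin{equation*}
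\R:=\left(\frac{(d+1)V}{\sigma_d}\right)^{\frac{1}{d+1}}\left(\frac{\sigma_d}{A}\right)^{\frac1d}.
\end{equation*}
Cveti\v{c}, Gibbons, Kubiz\v{n}\'ak and Pope \cite{CGKP} have conjectured the reverse isoperimetric inequality $\R\geq 1$.
Equality holds for the Schwarzschild--AdS and Reissner--Nordstr\"om--AdS black holes, while $\R>1$ for the rotating Kerr--AdS ones.

Amo, Frassino and Hennigar \cite{AFH} have proposed refinements that involve the angular momenta.
Their \textit{strong conjecture} is
\begin{equation}\label{eq:strong}
A\leq A_{\mathrm{Kerr}}(M,J_i,V).
\end{equation}
Here the right hand side is the area of a Kerr--AdS black hole with the same $M$, $J_i$ and $V$, whenever one exists; its cosmological constant is not prescribed.
For $D=4$ the conjecture takes the form
\begin{equation}\label{eq:four}
36\pi M^2V^2-M^2A^3-64\pi^3J^4\geq 0.
\end{equation}
Their \textit{intermediate conjectures} assert that
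\begin{equation}\label{eq:inter}
\R^{d+1}\geq
\begin{cases}
(1-y^2)^{-\frac12} & \text{if $D$ is even},\\
(1-y)^{-\frac{d-1}{2d}}\bigl(1+\frac{d-1}{d+1}\,y\bigr)^{-\frac{d+1}{2d}} & \text{if $D$ is odd}.
\end{cases}
\end{equation}
The number $y$ is a positive dimensional multiple of $\min_iJ_i^2/(MV)$, the multiple being $2\pi$ for odd $D$.
When only one angular momentum $J$ is non-zero, $y$ is instead a positive dimensional multiple of $J^2/(MV)$ (see (11)--(14) in \cite{AFH}).

In \cite{AFH} the conjectures have been checked, analytically or numerically, on several families of charged rotating solutions, and the search for a counterexample has been suggested.
Goldstein, Jejjala and Nampuri \cite{GJN} have recently found seven-dimensional black holes that violate $\R\geq1$ as well as the refinements.
To our knowledge, no counterexample has been known in any other dimension; in particular, (\ref{eq:four}) has remained open.

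We construct rotating black holes with $\R=1$ in all dimensions.
The starting point is the equality case of a Riccati comparison along the ingoing light rays.
It forces the light sheets to be free of shear, but it leaves room for frame dragging.
The resulting metrics are of Lense--Thirring form.
That form has been used for approximate, slowly rotating solutions by Baines, Berry, Simpson and Visser \cite{BBSV}, who have computed its Einstein tensor in the four-dimensional asymptotically flat case, and in higher dimensions in \cite{GK}, \cite{GHKMS}.
We treat it as an exact metric, and choose the radial function so that the energy conditions hold.

\subsection{Setting}\label{sec:setting}
Let $h$ be the round metric on $S^d$, and put $N:=\lfloor (d+1)/2\rfloor$.
Let $m_1,\dots,m_N$ be the $2\pi$-periodic rotation fields of $N$ mutually orthogonal planes.
For $\ell>0$ we put $\Lambda:=-d(d+1)/(2\ell^2)$.
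The \textit{stress tensor} $T$ of a Lorentzian metric $g$ with scalar curvature $R$ is given by
\begin{equation*}
8\pi T=\ric-\tfrac12R\,g+\Lambda g.
\end{equation*}
All energy conditions refer to $T$.

On $\mathbb{R}\times(r_0,\infty)\times S^d$, with coordinates $(v,r,x)$ and $r_0\geq0$, we consider the metrics
\begin{equation}\label{eq:metric}
g=-F(r)\,dv^2+2\,dv\,dr+h_r\bigl(dx-\omega(r)K\,dv,\;dx-\omega(r)K\,dv\bigr),
\end{equation}
where $K=\sum_ik_im_i$ with constants $k_i$.
We say that $g$ is of \textit{round type} if $h_r=r^2h$.
We say that $g$ is of \textit{Berger type} if $d$ is odd, $K=\sum_im_i$ is the Hopf field, and
\begin{equation*}
h_r=\alpha(r)^2\eta^2+\beta(r)^2(h-\eta^2),\qquad \eta:=h(K,\cdot).
\end{equation*}
In the round case we set $\alpha=\beta=r$.
In both cases we put $\varrho:=(\alpha\beta^{d-1})^{1/d}$.

A metric of either type is called a \textit{radial black hole} if $F$ has a simple zero $r_+>r_0$, is positive on $(r_+,\infty)$, and if for some constants $\mu_\infty,a,b$ we have
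\begin{equation}\label{eq:asym}
\begin{aligned}
F&=1+\frac{r^2}{\ell^2}-\frac{\mu_\infty}{r^{d-1}}+O(r^{-d}), & \omega&=\frac{a}{r^{d+1}}+O(r^{-d-2}),\\
\frac{\alpha}{\beta}&=1+\frac{b}{r^{d+1}}+O(r^{-d-2}), & \varrho&=r+O(r^{-d-1})
\end{aligned}
\end{equation}
as $r\to\infty$.
These expansions are required to be twice differentiable term by term.
A radial black hole is stationary and asymptotically AdS, with the standard conformal boundary.
Its event horizon $\{r=r_+\}$ is a non-degenerate Killing horizon of $\xi:=\partial_v+\omega(r_+)K$.
We define $M$, $J_i$ and $V$ exactly as in \cite{AFH} (see Subsection \ref{sec:charges}).

\subsection{Counterexamples in all dimensions}
Our main result is the following:

\begin{thm}\label{thm:main}
Let $D\geq4$ and $\ell,r_+>0$.
There exists $\delta>0$ such that for all real numbers $J_1,\dots,J_N$ with $0<\max_i|J_i|<\delta$ there is a real analytic radial black hole, with horizon radius $r_+$ and angular momenta $J_i$, that has the following properties:
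\begin{enumerate}
\item the dominant and the strong energy conditions hold in the exterior, and in the interior up to the inner horizon;
\item the horizon generator $\xi$ is timelike throughout the exterior;
\item $\R=1$;
\item there is a Kerr--AdS black hole with the same $M$, $J_i$ and $V$, and each such Kerr--AdS black hole has strictly smaller horizon area.
\end{enumerate}
In particular, $(\ref{eq:strong})$ and both versions of $(\ref{eq:inter})$ are false in every dimension $D\geq4$.
\end{thm}

\begin{rem}\label{rem:example}
For $D=4$ and $\ell=1$, an explicit counterexample is given by
\begin{equation*}
g=-F\,dv^2+2\,dv\,dr+r^2\Bigl(d\theta^2+\sin^2\theta\,\bigl(d\phi-\tfrac{2}{5r^3}\,dv\bigr)^2\Bigr),
\end{equation*}
where $F=r^2+1-3r^{-1}+r^{-2}$.
It satisfies the dominant and the strong energy conditions on $\{r\geq r_+=1\}$.
We have $M=3/2$, $J=1/5$, $A=4\pi$ and $V=4\pi/3$, so the left hand side of (\ref{eq:four}) equals $-64\pi^3/625$ (see Proposition \ref{prop:family}).
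\end{rem}

\begin{rem}
The matter in Theorem \ref{thm:main} is an anisotropic fluid read off from the Einstein equation.
We do not decide whether (\ref{eq:strong}) holds for vacuum or Einstein--Maxwell black holes.
\end{rem}

\subsection{Exact solutions}
In odd dimensions the matter can be taken from a Lagrangian.
Let $d$ be odd.
We equip $\mathbb{CP}^{N-1}$ with the metric for which the Hopf map $S^d\to\mathbb{CP}^{N-1}$ is a Riemannian submersion.
For $c>0$, and for maps $\Phi$ from the spacetime to $\mathbb{CP}^{N-1}$, we consider the action
\begin{equation}\label{eq:action}
\int\left(\frac{R-2\Lambda}{16\pi}-c\,\langle d\Phi,d\Phi\rangle^{d+1}\right)\vol_g.
\end{equation}

\begin{thm}\label{thm:sigma}
Let $D\geq5$ be odd, and let $\ell,c>0$.
Define $a>0$ by $a^2=32\pi c\,(d-1)^d/(d+1)$, and let $r_+^{d+1}\geq a\ell$.
Let $g$ be the metric $(\ref{eq:metric})$ of round type with $K=\sum_im_i$ and
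\begin{equation}\label{eq:sigma}
F=1+\frac{r^2}{\ell^2}-\frac{\mu_\infty}{r^{d-1}}+\frac{a^2}{r^{2d}},\qquad \omega=\frac{a}{r^{d+1}},
\end{equation}
where $\mu_\infty$ is fixed by $F(r_+)=0$.
Let $\Phi(v,r,x)$ be the image of $x$ under the Hopf map.
Then $(g,\Phi)$ solves the Euler--Lagrange equations of $(\ref{eq:action})$.
The metric $g$ is a radial black hole with $\R=1$ that satisfies the weak and the strong energy conditions, and it violates $(\ref{eq:inter})$.
If $c$ is small enough in terms of $D$, $\ell$ and $r_+$, then it also violates $(\ref{eq:strong})$.
\end{thm}

\begin{rem}
Unlike the metrics in Theorem \ref{thm:main}, these solutions do not satisfy the dominant energy condition.
\end{rem}

\subsection{Rigidity}
Among the black holes of Berger type, the solutions in Theorem \ref{thm:sigma} are the lightest ones with $\R=1$.

\begin{thm}\label{thm:rigidity}
Let $g$ be a radial black hole of Berger type that satisfies the null energy condition.
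Then $\R\geq1$.
We have $\R=1$ if and only if $\alpha=\beta=r$ and $\omega=a\,r^{-d-1}$ on $[r_+,\infty)$.
In that case
\begin{equation}\label{eq:massbound}
M\geq\frac{d\,\sigma_d}{16\pi}\left(r_+^{d-1}+\frac{r_+^{d+1}}{\ell^2}+\frac{a^2}{r_+^{d+1}}\right),
\end{equation}
with equality if and only if $F$ is given by $(\ref{eq:sigma})$ on $[r_+,\infty)$.
\end{thm}

For static black holes with planar symmetry, Feng and L\"u \cite{FL} have derived $\R\geq1$ from the null energy condition, assuming a formula for the volume.

\subsection{Organization}
Section \ref{sec:pre} computes the charges of radial black holes and collects the facts that we need about the Kerr--AdS family.
Section \ref{sec:comp} contains the comparison along light rays and the curvature of the metrics in its equality case.
Theorems \ref{thm:main} and \ref{thm:sigma} are proved in Section \ref{sec:counter}, and Theorem \ref{thm:rigidity} in Section \ref{sec:rigid}.

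\section{Preliminaries}\label{sec:pre}
Throughout this section $g$ denotes a radial black hole.

\subsection{Horizontal and vertical parts}
Let $L$ be the field $\partial_r$ in the coordinates $(v,r,x)$, and put $X:=\partial_v+\omega K$.
Then
\begin{equation*}
g(L,\cdot)=dv,\qquad g(X,\cdot)=-F\,dv+dr,\qquad [L,X]=\omega'K.
\end{equation*}
We call the plane spanned by $X$ and $L$ \textit{horizontal}, and the tangent spaces of the spheres $S_{v,r}:=\{(v,r)\}\times S^d$ \textit{vertical}.
They are orthogonal to each other, and we write $g=g_H+g_V$ accordingly.

On $\{r>r_+\}$ we put $t:=v-\int dr/F$, and we rotate $x$ by the flow of $K$ for the time $-\int\omega\,dr/F$.
In the new coordinates
\begin{equation}\label{eq:static}
g=-F\,dt^2+F^{-1}dr^2+h_r(dx-\omega K\,dt,\;dx-\omega K\,dt).
\end{equation}
We have $X=\partial_t+\omega K$ and $L=\partial_r-F^{-1}X$ there.
Note that $t$ is a time function on the exterior.

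The next lemma is standard (see e.g., Section 4.3 in \cite{HE}).

\begin{lem}\label{lem:energy}
Suppose that $T$ is the sum of $-\rho\,g_H$ and a vertical tensor with eigenvalues $p_1,\dots,p_d$.
Then the null energy condition means that $\rho+p_j\geq0$ for all $j$.
The weak one requires in addition $\rho\geq0$, and the strong one requires in addition $(d-2)\rho+\sum_jp_j\geq0$.
The dominant energy condition means that $|p_j|\leq\rho$ for all $j$.
\end{lem}

\subsection{Mass, angular momenta and volume}\label{sec:charges}
We recall the definitions from (16)--(18) in \cite{AFH}, which go back to \cite{KRT}, \cite{CGKP}.
The mass $M$ is the Ashtekar--Magnon--Das mass (\cite{AM}, \cite{AD}).
For a Killing field $Y$, let
\begin{equation*}
Q_r(Y):=\int_{S_{v,r}}dY^\flat(X,L)\,\vol_{h_r}
\end{equation*}
be its Komar integral.
The angular momenta are
\begin{equation*}
J_i:=-\frac{1}{16\pi}\lim_{r\to\infty}Q_r(m_i).
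\end{equation*}
A \textit{Killing potential} is a $d$-form $\Omega$ with $d\Omega=\iota_\xi\vol_g$, where $\vol_g=\varrho^d\,dv\wedge dr\wedge\vol_h$.
It is determined up to a closed form, and it is normalized by
\begin{equation}\label{eq:gauge}
\frac{d}{16\pi(d-1)}\lim_{r\to\infty}\left(Q_r(\partial_v)+\frac{4\Lambda}{d}\int_{S_{v,r}}\Omega\right)=M.
\end{equation}
The thermodynamic volume is then $V:=\int_{S_{v,r_+}}\Omega$.

\begin{lem}\label{lem:charges}
We have
\begin{equation*}
M=\frac{d\,\sigma_d}{16\pi}\,\mu_\infty,\qquad J_i=\frac{\sigma_d}{8\pi}\,a\,k_i,\qquad A=\sigma_d\,\varrho(r_+)^d,
\end{equation*}
and
\begin{equation}\label{eq:volume}
V=\frac{\sigma_d\,r_+^{d+1}}{d+1}+\sigma_d\int_{r_+}^\infty\bigl(r^d-\varrho(r)^d\bigr)\,dr.
\end{equation}
In particular, every radial black hole of round type has $\R=1$.
\end{lem}

\begin{proof}
The formula for $A$ is clear.

We compare (\ref{eq:static}) with the AdS metric in an AdS-orthonormal frame.
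By (\ref{eq:asym}), their difference is a term of order $r^{-d-1}$ plus $O(r^{-d-2})$.
The mass is read off from the part of the Weyl tensor of order $r^{-d-1}$.
Hence it is a linear, $SO(d+1)$-invariant functional of the leading term.
That term is the sum of three tensors.
The first is the leading term of the Schwarzschild--AdS metric with parameter $\mu_\infty$.
The second is a multiple of the symmetric product of $dt$ and $h(K,\cdot)$.
The third is a trace-free tensor on $S^d$.
The averages of the last two over $SO(d+1)$ vanish.
Therefore $M$ equals the Schwarzschild--AdS mass $d\sigma_d\mu_\infty/(16\pi)$.

If $Y$ is vertical, then $Y^\flat$ vanishes on $X$ and $L$, and hence
\begin{equation}\label{eq:komar}
dY^\flat(X,L)=-g(Y,[X,L])=\omega'g(Y,K).
\end{equation}
The fields $m_i$ are mutually $h$-orthogonal, and $\int h(m_i,m_i)\vol_h=2\sigma_d/(d+1)$.
Together with (\ref{eq:asym}), this gives $Q_r(m_i)\to-2\sigma_d\,a\,k_i$, which is the formula for $J_i$.

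From $\partial_v=X-\omega K$ and (\ref{eq:komar}), we obtain
\begin{equation*}
d\partial_v^\flat(X,L)=F'-\omega\,\omega'g(K,K).
\end{equation*}
By (\ref{eq:asym}),
\begin{equation*}
Q_r(\partial_v)=\sigma_d\left(\frac{2r^{d+1}}{\ell^2}+(d-1)\mu_\infty\right)+o(1).
\end{equation*}
Since $4\Lambda/d=-2(d+1)/\ell^2$, the normalization (\ref{eq:gauge}) says that
\begin{equation*}
\int_{S_{v,r}}\Omega=\frac{\sigma_d\,r^{d+1}}{d+1}+o(1).
\end{equation*}
On a level set of $v$ the form $\iota_\xi\vol_g$ restricts to $\varrho^d\,dr\wedge\vol_h$.
By the Stokes formula, the left hand side equals $V+\sigma_d\int_{r_+}^r\varrho^d$.
Letting $r\to\infty$, we get (\ref{eq:volume}).
\end{proof}

\subsection{Kerr--AdS black holes}
The Kerr--AdS family \cite{GLPP} is parametrized by a horizon radius $s$, an AdS radius $\tilde\ell$, and rotation parameters $b_1,\dots,b_N$ with $\Xi_i:=1-b_i^2/\tilde\ell^2>0$.
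Put
\begin{equation*}
u:=1+\frac{s^2}{\tilde\ell^2},\qquad z_i:=\frac{u\,b_i^2}{s^2\,\Xi_i}.
\end{equation*}
Its charges are as follows (\cite{GPP}, \cite{CGKP}; these are (21) and (22) in \cite{AFH}, with the mass parameter eliminated):
\begin{equation}\label{eq:kerr}
\begin{aligned}
A&=\sigma_d\,s^d\prod_i(1+z_i), & V&=\frac{sA}{d+1}\Bigl(1+\frac1d\sum_iz_i\Bigr),\\
J_i&=\frac{uA}{8\pi s}\,\frac{b_i}{\Xi_i}, & M&=\frac{uA}{8\pi s}\Bigl(\frac d2+\sum_i\bigl(\Xi_i^{-1}-1\bigr)\Bigr).
\end{aligned}
\end{equation}

The first assertion of the next lemma is due to \cite{CGKP}.

\begin{lem}\label{lem:kerr}
The following hold:
\begin{enumerate}
\item A Kerr--AdS black hole with a non-zero angular momentum has $\R>1$.
\item Let $s>0$, $V_0:=\sigma_ds^{d+1}/(d+1)$ and $M_0>d\sigma_ds^{d-1}/(16\pi)$.
Then every $(V,M,J_1,\dots,J_N)$ near $(V_0,M_0,0,\dots,0)$ is realized by a Kerr--AdS black hole.
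\item For $y\in(0,1)$, the right hand side of $(\ref{eq:inter})$ is greater than $1$.
\end{enumerate}
\end{lem}

\begin{proof}
From (\ref{eq:kerr}) we obtain
\begin{equation*}
\R^{d+1}=\Bigl(1+\frac1d\sum_iz_i\Bigr)\prod_i(1+z_i)^{-\frac1d}.
\end{equation*}
We apply the arithmetic-geometric mean inequality to the $d$ numbers $1+z_1,\dots,1+z_N,1,\dots,1$.
Since $N<d$, they are all equal only if every $z_i$ is zero.
This proves (1).

When all $b_i$ vanish, we have $V=V_0$ and $M=d\sigma_ds^{d-1}u/(16\pi)$.
We choose $\tilde\ell$ so that $M=M_0$.
At this point the Jacobian matrix of $(s,\tilde\ell,b_i)\mapsto(V,M,J_i)$ is triangular with non-zero diagonal entries.
The inverse function theorem yields (2).

For even $D$ the claim (3) is obvious.
For odd $D$ it follows from $-\log(1-y)>y$ and $\log(1+\frac{d-1}{d+1}y)<\frac{d-1}{d+1}y$.
\end{proof}

\section{Comparison along light rays}\label{sec:comp}

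\subsection{Basic comparison}
We begin with the Riccati comparison for the level sets of $v$.

\begin{lem}\label{lem:comparison}
Let $g$ be a radial black hole with $\ric(L,L)\geq0$.
Then $\varrho\leq r$ on $[r_+,\infty)$.
If $\varrho(r_+)=r_+$, then $\alpha=\beta=r$ and $\ric(L,L)=0$ on $[r_+,\infty)$.
\end{lem}

\begin{proof}
The field $L=\nabla v$ is null, and hence geodesic.
The null Weingarten map of a level set of $v$ has the eigenvalue $\alpha'/\alpha$ once, and the eigenvalue $\beta'/\beta$ with multiplicity $d-1$.
The Raychaudhuri equation therefore reads
\begin{equation}\label{eq:ray}
-d\,\frac{\varrho''}{\varrho}=\ric(L,L)+\frac{d-1}{d}\left(\frac{\alpha'}{\alpha}-\frac{\beta'}{\beta}\right)^2.
\end{equation}
It follows that $r-\varrho$ is convex.
By (\ref{eq:asym}) it tends to $0$ at infinity, so it is non-negative and non-increasing.
If it vanishes at $r_+$, then it vanishes identically, and so do both terms on the right hand side of (\ref{eq:ray}).
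The quotient $\alpha/\beta$ is then constant, and it equals $1$ by (\ref{eq:asym}).
\end{proof}

\subsection{Curvature in the equality case}
Lemma \ref{lem:comparison} puts no restriction on $F$ and $\omega$.
We compute the curvature for an arbitrary choice of them.
Put
\begin{equation*}
Z:=\omega'K,\qquad \mu(r):=r^{d-1}\left(1+\frac{r^2}{\ell^2}-F(r)\right),
\end{equation*}
and $|Z|^2:=g(Z,Z)$.

\begin{prop}\label{prop:curvature}
Let $g$ be a radial black hole of round type.
On $\{r>r_+\}$, for every vertical vector $U$ we have
\begin{equation}\label{eq:mixed}
\ric(L,U)=-\frac{(r^{d+2}\omega')'}{2r^d}\,h(K,U).
\end{equation}
If $\omega=a\,r^{-d-1}$, then
\begin{equation}\label{eq:stress}
T=-\rho\,g_H+p\,g_V-\frac{1}{16\pi}\,Z^\flat\otimes Z^\flat,
\end{equation}
where
\begin{equation*}
8\pi\rho=\frac{d\,\mu'}{2r^d}-\frac{|Z|^2}{4},\qquad 8\pi p=-\frac{\mu''}{2r^{d-1}}-\frac{|Z|^2}{4},
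\end{equation*}
and $|Z|^2=(d+1)^2a^2\,h(K,K)\,r^{-2d-2}$.
\end{prop}

\begin{proof}
We work in the coordinates of (\ref{eq:static}).
The unit normal $\nu:=\sqrt F\,\partial_r$ of the level sets $\Sigma$ of $r$ is geodesic.
Let $S$ be their shape operator, so that $2g(S\cdot,\cdot)=\mathcal{L}_\nu g$.
The Gauss, Codazzi and Riccati equations give
\begin{equation}\label{eq:gauss}
\begin{aligned}
\ric(\nu,\nu)&=-\nu(\tr S)-\tr S^2,\\
\ric(\nu,\cdot)|_{T\Sigma}&=\Div_\Sigma S-d(\tr S),\\
\ric^\top&=\ric_\Sigma-\mathcal{L}_\nu S-(\tr S)\,S,
\end{aligned}
\end{equation}
where the last line is an identity between endomorphisms of $T\Sigma$.

Since $K$ is a Killing field of $h$, each $\Sigma$ is isometric to the product of a timelike line tangent to $X$ and a round sphere of radius $r$.
Let $U$ be a vector field on $S^d$, regarded as independent of $t$ and $r$.
Put $\lambda_0:=F'/(2\sqrt F)$ and $\lambda_1:=\sqrt F/r$.
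Differentiating (\ref{eq:static}) with respect to $r$, we find
\begin{equation*}
SX=\lambda_0X-\frac{\sqrt F}{2}\,Z,\qquad SU=\lambda_1U+\frac{g(Z,U)}{2\sqrt F}\,X.
\end{equation*}
It follows that
\begin{equation*}
\tr S=\lambda_0+d\lambda_1=\nu\bigl(\log(\sqrt F\,r^d)\bigr),\qquad \tr S^2=\lambda_0^2+d\lambda_1^2-\tfrac12|Z|^2.
\end{equation*}
On $\Sigma$ the field $X$ is parallel and commutes with $K$, the field $K$ is divergence-free, and $\tr S$ is constant.
Hence the second line of (\ref{eq:gauss}) vanishes.

We have $[\nu,X]=\sqrt F\,Z$ and $[\nu,U]=0$.
Therefore the $X$-component of $(\mathcal{L}_\nu S)X$ is $\nu(\lambda_0)-\frac12|Z|^2$, and
\begin{equation*}
(\mathcal{L}_\nu S)U=\nu(\lambda_1)\,U+\tfrac12g(Z,U)\,Z+\nu\left(\frac{r^2\omega'}{2\sqrt F}\right)h(K,U)\,X.
\end{equation*}
Moreover, $\nu(\lambda_0)+\lambda_0^2=F''/2$ and $\nu(\lambda_1)+\lambda_1^2=\lambda_0\lambda_1=F'/(2r)$.
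Substituting into (\ref{eq:gauss}), we see that the horizontal and the vertical parts of $\ric$ are
\begin{gather*}
\left(-\frac{F''}{2}-\frac{d\,F'}{2r}+\frac{|Z|^2}{2}\right)g_H,\\
\left(\frac{(d-1)(1-F)}{r^2}-\frac{F'}{r}\right)g_V-\frac12Z^\flat\otimes Z^\flat,
\end{gather*}
respectively, and that
\begin{equation*}
\ric(\nu,U)=0,\qquad \ric(X,U)=\frac{F\,(r^{d+2}\omega')'}{2r^d}\,h(K,U).
\end{equation*}
Since $L=F^{-1/2}\nu-F^{-1}X$, this proves (\ref{eq:mixed}).

If $\omega=a\,r^{-d-1}$, then the mixed part of $\ric$ vanishes.
In terms of $\mu$,
\begin{align*}
-\frac{F''}{2}-\frac{d\,F'}{2r}&=-\frac{d+1}{\ell^2}+\frac{\mu''}{2r^{d-1}}-\frac{(d-2)\mu'}{2r^d},\\
\frac{(d-1)(1-F)}{r^2}-\frac{F'}{r}&=-\frac{d+1}{\ell^2}+\frac{\mu'}{r^d}.
\end{align*}
The terms containing $Z$ contribute $\frac12|Z|^2$ to the scalar curvature.
Forming $\ric-\frac12Rg+\Lambda g$, we obtain (\ref{eq:stress}).
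\end{proof}

\begin{rem}\label{rem:analytic}
If $F$ is real analytic and $\omega=a\,r^{-d-1}$, then both sides of (\ref{eq:stress}) are real analytic in $(v,r,x)$.
In that case (\ref{eq:stress}) holds for all $r>r_0$.
The vertical eigenvalues of $T$ are $p$, with multiplicity $d-1$, and $p_Z:=p-|Z|^2/(16\pi)$.
\end{rem}

\section{Counterexamples}\label{sec:counter}

\subsection{The dominant energy condition}
For constant $\mu$, the tensor (\ref{eq:stress}) violates the null energy condition wherever $Z\neq0$.
We repair this by a term of Reissner--Nordstr\"om type, which decays more slowly than $|Z|^2$.
For $\ell,r_+>0$ and $0<q\leq r_+^{d-1}$, we put
\begin{equation}\label{eq:family}
F:=1+\frac{r^2}{\ell^2}-\frac{\mu_\infty}{r^{d-1}}+\frac{q^2}{r^{2d-2}},\qquad \omega:=\frac{1}{r^{d+1}},
\end{equation}
where $\mu_\infty:=r_+^{d-1}+r_+^{d+1}\ell^{-2}+q^2r_+^{1-d}$.

\begin{prop}\label{prop:family}
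Let $g$ be the metric of round type on $\{r>0\}$ given by $(\ref{eq:family})$ and $K=\sum_ik_im_i$.
Then $g$ is a radial black hole, and $F$ has exactly one zero $r_-\in(0,r_+)$.
We have $\R=1$ and $J_i=\sigma_dk_i/(8\pi)$, while $M$, $A$ and $V$ do not depend on $K$.
The dominant and the strong energy conditions hold wherever
\begin{equation}\label{eq:dec}
d(d-1)\,q^2r^2\geq(d+1)^2\max_ik_i^2.
\end{equation}
\end{prop}

\begin{proof}
With $w:=r^{d-1}$ we have
\begin{equation*}
r^{d-1}F=w+\frac{q^2}{w}+\frac{w^{(d+1)/(d-1)}}{\ell^2}-\mu_\infty.
\end{equation*}
This function of $w$ is strictly convex, tends to infinity at both ends of $(0,\infty)$, and has positive derivative for $w\geq q$.
Hence $r_+$ is a simple zero of $F$, and there is exactly one other zero, which is smaller.
The expansions (\ref{eq:asym}) hold since $2d-2\geq d$.
Lemma \ref{lem:charges} gives the assertions on the charges.

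We have $\mu=\mu_\infty-q^2r^{1-d}$.
By Proposition \ref{prop:curvature} and Remark \ref{rem:analytic},
\begin{equation*}
8\pi\rho=8\pi p=e-\tfrac14|Z|^2,\qquad 8\pi p_Z=e-\tfrac34|Z|^2,
\end{equation*}
where $e:=d(d-1)q^2/(2r^{2d})$.
Since $h(K,K)\leq\max_ik_i^2$, the condition (\ref{eq:dec}) implies $e\geq\frac12|Z|^2$.
It follows that $p=\rho\geq0$ and $-\rho\leq p_Z\leq\rho$.
Moreover,
\begin{equation*}
(d-2)\rho+(d-1)p+p_Z\geq(2d-4)\rho\geq0.
\end{equation*}
Lemma \ref{lem:energy} completes the proof.
\end{proof}

Remark \ref{rem:example} is the case $d=2$, $\ell=r_+=q=1$ and $k_1=2/5$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We fix $q\in(0,r_+^{d-1}]$, and apply Proposition \ref{prop:family} with $k_i:=8\pi J_i/\sigma_d$.
This gives (3).
The radius $r_-$ does not depend on $K$.
Hence, for small $\delta$, the condition (\ref{eq:dec}) holds for all $r\geq r_-$, and (1) follows.

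On the exterior,
\begin{equation*}
r^{-2}g(\xi,\xi)=-r^{-2}F+\bigl(\omega(r_+)-\omega\bigr)^2h(K,K).
\end{equation*}
The zero $r_+$ of $F$ is simple, and $r^{-2}F\to\ell^{-2}$ as $r\to\infty$.
Therefore the quotient of $(\omega(r_+)-\omega)^2$ by $r^{-2}F$ is bounded on $(r_+,\infty)$.
This proves (2) for small $\delta$.

We have $V=\sigma_dr_+^{d+1}/(d+1)$ and $M>d\sigma_dr_+^{d-1}/(16\pi)$, and both are independent of the $J_i$.
By Lemma \ref{lem:kerr} (2), for small $\delta$ there is a Kerr--AdS black hole with the same $M$, $J_i$ and $V$.
By Lemma \ref{lem:kerr} (1), any such black hole has $\R>1$.
As its volume agrees with that of $g$, its area is strictly smaller.
This proves (4), and disproves (\ref{eq:strong}).

Finally, we take either all the $J_i$ non-zero, or exactly one of them.
If they are small, then the corresponding number $y$ lies in $(0,1)$.
By (3) and Lemma \ref{lem:kerr} (3), the inequality (\ref{eq:inter}) fails.
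\end{proof}

\begin{rem}
The volume can also be defined as the derivative of $M$ with respect to the pressure $P:=-\Lambda/(8\pi)=d(d+1)/(16\pi\ell^2)$.
Differentiating at fixed $A$, $J_i$ and $q$, we obtain the same value $\sigma_dr_+^{d+1}/(d+1)$.
\end{rem}

\subsection{The sigma model}
We turn to the exact solutions.

\begin{proof}[Proof of Theorem \ref{thm:sigma}]
We have
\begin{equation*}
r^{d-1}F=r^{d-1}+\ell^{-2}r^{d+1}+a^2r^{-d-1}-\mu_\infty.
\end{equation*}
Its derivative is positive on $[r_+,\infty)$, because $r_+^{d+1}\geq a\ell$.
Hence $g$ is a radial black hole, and $\R=1$ by Lemma \ref{lem:charges}.

Since $h(K,K)=1$ and $\mu=\mu_\infty-a^2r^{-d-1}$, Proposition \ref{prop:curvature} and Remark \ref{rem:analytic} give
\begin{equation}\label{eq:sigmastress}
8\pi\rho=\frac{(d+1)(d-1)\,a^2}{4r^{2d+2}},\qquad p=\frac{d+3}{d-1}\,\rho,\qquad p_Z=-\rho.
\end{equation}
By Lemma \ref{lem:energy}, the weak and the strong energy conditions hold.

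Let $\gamma$ be the pull-back by $\Phi$ of the target metric.
The stress tensor of $\Phi$ is
\begin{equation*}
T_\Phi=2c(d+1)\langle d\Phi,d\Phi\rangle^d\,\gamma-c\,\langle d\Phi,d\Phi\rangle^{d+1}g.
\end{equation*}
The differential $d\Phi$ annihilates $L$, $\partial_v$ and $K$, and hence also $X$.
On the vertical vectors orthogonal to $K$ we have $\gamma=r^{-2}g$.
Thus $\langle d\Phi,d\Phi\rangle=(d-1)r^{-2}$.
Put $\rho_\Phi:=c(d-1)^{d+1}r^{-2d-2}$.
Then $T_\Phi=-\rho_\Phi\,g$ on the span of $L$, $X$ and $K$, and $T_\Phi=\frac{d+3}{d-1}\rho_\Phi\,g$ on its orthogonal complement.
The definition of $a$ says that $\rho_\Phi=\rho$.
By (\ref{eq:sigmastress}) we have $T=T_\Phi$, which is the Einstein equation.

The contracted Bianchi identity now gives
\begin{equation*}
0=\Div T_\Phi=2c(d+1)\bigl\langle\Div\bigl(\langle d\Phi,d\Phi\rangle^d\,d\Phi\bigr),\,d\Phi(\cdot)\bigr\rangle.
\end{equation*}
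Since $d\Phi$ is surjective, we conclude $\Div(\langle d\Phi,d\Phi\rangle^d\,d\Phi)=0$.
This is the equation for $\Phi$.

By Lemma \ref{lem:charges}, we have $J_i=\sigma_da/(8\pi)$ for all $i$.
From $r_+^{d+1}\geq a\ell$ we deduce $\mu_\infty\geq2a^2r_+^{-d-1}$, and hence
\begin{equation*}
0<y=\frac{2\pi J_1^2}{MV}\leq\frac{d+1}{4d}<1.
\end{equation*}
By Lemma \ref{lem:kerr} (3), the inequality (\ref{eq:inter}) fails.
As $c\to0$ with $\ell$ and $r_+$ fixed, $(V,M,J_i)$ tends to the data of a Schwarzschild--AdS black hole.
Lemma \ref{lem:kerr} (1) and (2) then show that (\ref{eq:strong}) fails for small $c$.
\end{proof}

\section{Rigidity}\label{sec:rigid}
We need the following elementary consequence of the null energy condition:

\begin{lem}\label{lem:minimum}
Assume the null energy condition.
At a point where $\ric(L,L)=0$, we have $\ric(L,U)=0$ for every vertical vector $U$.
\end{lem}

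\begin{proof}
Let $\underline L$ be the horizontal null vector with $g(L,\underline L)=-1$.
For every $s\in\mathbb{R}$, the vector $L_s:=L+sU+\frac12s^2g(U,U)\underline L$ is null.
The function $s\mapsto\ric(L_s,L_s)$ is non-negative and vanishes at $0$.
Its derivative there, which is $2\ric(L,U)$, must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
By Lemma \ref{lem:comparison} and (\ref{eq:volume}),
\begin{equation*}
\frac{(d+1)V}{\sigma_d}\geq r_+^{d+1}\geq\varrho(r_+)^{d+1}=\left(\frac{A}{\sigma_d}\right)^{\frac{d+1}{d}},
\end{equation*}
that is, $\R\geq1$.
If $\alpha=\beta=r$, then equality holds.

Conversely, assume $\R=1$.
Then $\varrho(r_+)=r_+$.
By Lemma \ref{lem:comparison}, the exterior is of round type and $\ric(L,L)=0$ there.
Lemma \ref{lem:minimum} and (\ref{eq:mixed}) imply that $r^{d+2}\omega'$ is constant.
In view of (\ref{eq:asym}), we obtain $\omega=a\,r^{-d-1}$.

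The stress tensor is now given by (\ref{eq:stress}).
By Lemma \ref{lem:energy},
\begin{equation*}
0\leq8\pi(\rho+p_Z)=-\frac r2\,\bigl(r^{-d}\mu'\bigr)'-\frac{(d+1)^2a^2}{r^{2d+2}}.
\end{equation*}
By (\ref{eq:asym}), the function $r^{-d}\mu'$ tends to $0$ at infinity.
Integrating from $r$ to $\infty$, we get $\mu'\geq(d+1)a^2r^{-d-2}$.
A second integration gives
\begin{equation*}
\mu_\infty\geq\mu(r_+)+\frac{a^2}{r_+^{d+1}}=r_+^{d-1}+\frac{r_+^{d+1}}{\ell^2}+\frac{a^2}{r_+^{d+1}}.
\end{equation*}
By Lemma \ref{lem:charges}, this is (\ref{eq:massbound}).
Equality holds if and only if $\mu=\mu_\infty-a^2r^{-d-1}$ on $[r_+,\infty)$, which is (\ref{eq:sigma}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFH} M. Amo, A. M. Frassino and R. A. Hennigar, \textit{Entropy bounds for rotating AdS black holes}, Phys. Rev. Lett. 131 (2023), 241401; arXiv:2307.03011.
\bibitem{AD} A. Ashtekar and S. Das, \textit{Asymptotically anti-de Sitter space-times: conserved quantities}, Class. Quantum Grav. 17 (2000), L17--L30.
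\bibitem{AM} A. Ashtekar and A. Magnon, \textit{Asymptotically anti-de Sitter space-times}, Class. Quantum Grav. 1 (1984), L39--L44.
\bibitem{BBSV} J. Baines, T. Berry, A. Simpson and M. Visser, \textit{Painlev\'e--Gullstrand form of the Lense--Thirring spacetime}, Universe 7 (2021), 105.
\bibitem{CGKP} M. Cveti\v{c}, G. W. Gibbons, D. Kubiz\v{n}\'ak and C. N. Pope, \textit{Black hole enthalpy and an entropy inequality for the thermodynamic volume}, Phys. Rev. D 84 (2011), 024037.
\bibitem{FL} X.-H. Feng and H. L\"u, \textit{Butterfly velocity bound and reverse isoperimetric inequality}, Phys. Rev. D 95 (2017), 066001.
\bibitem{GLPP} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, \textit{The general Kerr--de Sitter metrics in all dimensions}, J. Geom. Phys. 53 (2005), 49--73.
\bibitem{GPP} G. W. Gibbons, M. J. Perry and C. N. Pope, \textit{The first law of thermodynamics for Kerr--anti-de Sitter black holes}, Class. Quantum Grav. 22 (2005), 1503--1526.
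\bibitem{GJN} K. Goldstein, V. Jejjala and S. Nampuri, \textit{AdS$_7$ black holes with arbitrarily small isoperimetric ratio}, preprint (2026), arXiv:2612.00142.
\bibitem{GHKMS} F. Gray, R. A. Hennigar, D. Kubiz\v{n}\'ak, R. B. Mann and M. Srivastava, \textit{Generalized Lense--Thirring metrics: higher-curvature corrections and solutions with matter}, J. High Energy Phys. (2022), no. 4, 070.
\bibitem{GK} F. Gray and D. Kubiz\v{n}\'ak, \textit{Slowly rotating black holes with exact Killing tensor symmetries}, Phys. Rev. D 105 (2022), 064017.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \textit{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.
\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, \textit{Enthalpy and the mechanics of AdS black holes}, Class. Quantum Grav. 26 (2009), 195011.
\end{thebibliography}

\end{document}
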